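# A one-way wave equation with full aperture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stolk's damped one-way wave equation reproduces downgoing acoustic waves up to an angle θ₁ from the vertical and suppresses them beyond an angle θ₂, where θ₁ < θ₂ < π/2 are fixed. We construct, in an arbitrary smooth medium, a single stable one-way equation for which these conclusions hold with θ₁ = θ₂ = π/2. The resulting wave front relation is optimal. At frequency ω the artificial absorption acts only within an angle O(ω^{−δ/2}) of the horizontal. Every δ in (0, 2/3) is admissible, and for δ ≥ 2/3 no such equation exists in general.

## 1. Introduction and results

### 1.1 Setting and known results

Let $y=(z,x)\in\mathbb R\times\mathbb R^{n-1}$, $n\ge2$, where $z$ is depth. The slowness $\nu(y)$ and density $\rho(y)$ are smooth, bounded with all derivatives, and bounded below by positive constants. Write $D=-i\partial$ and $\Omega=i\partial_t$. The variables dual to $(z,x,t)$ are $(\zeta,\xi,\tau)$, and $\omega=-\tau$.

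Multiplying the acoustic operator $-\rho^{-1}\nu^2\partial_t^2+\nabla_y\cdot\rho^{-1}\nabla_y$ on both sides by $\rho^{1/2}$ and changing its sign gives
$$P=D_z^2-A,\qquad A=\Delta_x+\nu^2\Omega^2-q,\qquad q=\rho^{1/2}\Delta_y\rho^{-1/2}.$$
This changes no wave front sets, so we work with $P$. *Rays* are the null bicharacteristics of $p=\zeta^2+|\xi|^2-\nu^2\tau^2$, oriented by increasing $t$.

Let $J(\theta)$ be the set of covectors reached from $z=0$ by a ray whose angle with the downward vertical never exceeds $\theta$. Suppose that $PU$ is smooth and that $U$ has no upgoing singularities at $z=0$. Given $\theta_1<\theta_2<\pi/2$, Stolk [9] constructed a damped first-order evolution equation in $z$, using Taylor's decoupling [11] and the parametrix of [10]. Its solution $u$ with data $U|_{z=0}$ satisfies
$$\operatorname{WF}(u)\subset \operatorname{WF}(U),\qquad u\equiv U\ \text{on }J(\theta_1),\qquad u\equiv0\ \text{outside }J(\theta_2).\tag{1}$$
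Here $\equiv$ is microlocal equality. Downgoing waves that exceed the angle $\theta_2$ are lost, and those between $\theta_1$ and $\theta_2$ need not be reproduced. One cannot set $\theta_1=\pi/2$, because the principal symbol $(\nu^2\tau^2-|\xi|^2)^{1/2}$ is singular there.

To my knowledge, (1) is still the best result on the aperture. Later work treats amplitudes and quantization [8], convergence of approximate propagators [7], error estimates for directional sources [4], and nonsmooth coefficients in a fixed region of phase space [3]. The exact square-root equation is shown to be well posed in [1], for media that are strictly absorbing and piecewise constant in the marching variable. Vodev [12] constructs a parametrix for the Dirichlet-to-Neumann map near glancing at the same scale as ours. He uses a complex frequency, which damps waves in all directions.

### 1.2 The equation

Fix $0<\delta<2/3$. For $\omega\ge0$ put
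$$\alpha=1-\delta/2,\qquad \kappa=\alpha-\delta>0,\qquad k=\langle\omega\rangle^\alpha .$$
The operator $A=A(z,\omega)=\Delta_x+\omega^2\nu^2-q$ is self-adjoint on $L^2(\mathbb R^{n-1})$. Let $\gamma(\lambda)=\exp(-1/(1-\lambda^2))$ for $|\lambda|<1$, and $\gamma=0$ otherwise. By the spectral theorem define
$$\Gamma=k^2\gamma(A/k^2)^2,\qquad M=(A+i\Gamma)^{1/2},$$
taking the root in the closed first quadrant. The domain of $M$ is $H^1$. The absorption $\Gamma$ acts only in the spectral layer $|A|<k^2$. This corresponds to directions within $O(\omega^{-\delta/2})$ of the horizontal.

**Theorem 1.** *There is a family $\Lambda(z,\omega)=M+O_{L^2\to L^2}(\langle\omega\rangle^\delta)$ with the following properties. For each $(z,\omega)$ it depends on only finitely many $z$-derivatives of the medium at depth $z$.*

*(a) $(D_z+\Lambda)(D_z-\Lambda)=D_z^2-A-i\Gamma-R$, where $\|R\|=O(\langle\omega\rangle^{-\infty})$.*

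*(b) The equation $\partial_zw=i\Lambda w$ has a propagator satisfying $\|E(z,z')\|\le C_Z\langle\omega\rangle^{\delta/4}$ for $0\le z'\le z\le Z$.*

*(c) If $U\in C^2([0,Z];H^2)$ solves $(D_z^2-A)U=0$, then for every $N$*
$$\sup_{0\le z\le Z}\|U(z)-E(z,0)U(0)\|\le C_{Z,N}\langle\omega\rangle^{\delta/2}\Big(\|(D_z-\Lambda)U(Z)\|+\int_0^Z\big(\|\Gamma U\|+\langle\omega\rangle^{-N}\|U\|\big)dz\Big).$$

In (c), the first term measures the upgoing wave entering at the bottom. The second measures the part of $U$ in the layer.

Let $\mathcal L(z,\omega)=i\Lambda(z,\omega)$ for $\omega\ge0$, and $\mathcal L(z,-\omega)=\overline{\mathcal L(z,\omega)}$ for $\omega>0$. Our one-way equation is
$$\partial_zu=\mathcal L(z,\Omega)u\quad(z>0),\qquad u|_{z=0}=f.\tag{2}$$
Put $\mathcal H^s=H^s(\mathbb R_t;L^2_x)$, $s\in\mathbb R$. By (b), data $f\in\mathcal H^s$ give a solution $u\in C([0,\infty);\mathcal H^{s-\delta/4})$.

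### 1.3 The main theorem

Consider pairs $(\mu,\mu')$ with $\mu\in T^*\{z>0\}\setminus0$ and $\mu'=(x,t,\xi,\tau)\in T^*\mathbb R^n\setminus0$. Let $\mathcal C$ be the set of pairs for which a ray runs from a point over $\mu'$ at $z=0$ to $\mu$, with $dz/dt>0$ on the whole closed segment. Let $\overline{\mathcal C}$ be its closure among all such pairs. The projection of $\mathcal C$ to the first factor is
$$J=\bigcup_{\theta<\pi/2}J(\theta).$$
Pairs in $\overline{\mathcal C}$ are joined by ray segments with $dz/dt\ge0$. In particular, these segments never turn upward.

**Theorem 2.** *Let $f\in\mathcal H^s$ vanish for $t<t_0$, and let $u$ solve (2).*

*(a) In $z>0$,*
$$\mathcal C\circ\operatorname{WF}(f)\subset\operatorname{WF}(u)\subset\overline{\mathcal C}\circ\operatorname{WF}(f).$$

*(b) Let $U$ be a distribution near $\{z\ge0\}$, with $PU$ smooth and with no singularities at $z=0$ for which $dz/dt<0$. Suppose $f-U|_{z=0}$ is smooth for $t<t_1$, where $t_1\le\infty$. Then in $\{z>0,\ t<t_1\}$,*
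$$\operatorname{WF}(u)\subset\operatorname{WF}(U),\qquad u\equiv U\ \text{on }J,\qquad u\equiv0\ \text{outside }\overline J.$$

Part (b) is (1) with $\theta_1=\theta_2=\pi/2$, in the normalization $Q_+=1$ of [9]. Rays may have horizontal tangencies of any order, and $f$ may have glancing singularities. If $U$ is the causal field of a compactly supported source in $z<0$, a time cutoff of its trace is an admissible $f$. Remark 11 treats data that do not vanish in the far past. The price of full aperture is that $\Lambda$ is not a classical pseudodifferential operator and that the stability estimate loses $\delta/4<1/6$ of a derivative.

### 1.4 Sharpness

The relation $\overline{\mathcal C}$ is optimal. Let $f\mapsto\tilde u$ be any method satisfying the first inclusion in (a), and let $(\mu,\mu')\in\overline{\mathcal C}$. Since wave front sets are closed, $\mu\in\operatorname{WF}(\tilde u)$ whenever $\operatorname{WF}(f)$ contains a neighbourhood of $\mu'$, however small.

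Moreover, the points $\mu$ occurring in $\overline{\mathcal C}\setminus\mathcal C$ form a null set in $\Sigma=\{p=0\}$. Indeed, $\zeta$ vanishes somewhere on the connecting segment. Vanishing at an endpoint confines $\mu$ to $\{\zeta=0\}$ or to the flowout of $\{z=\zeta=0\}$. At an interior zero we also have $\dot\zeta=0$. Then $\mu$ is a critical value of the flow map $\mathbb R\times(\Sigma\cap\{\zeta=0\})\to\Sigma$, and Sard's theorem applies. Thus in (b), $\operatorname{WF}(u)=\operatorname{WF}(U)\cap J$ outside a null set that depends only on the medium.

The range of $\delta$ is also optimal.

**Theorem 3.** *Define $\Gamma$ and $M$ as above, but with $\delta\ge2/3$. There is a medium depending only on $z$ in which no family $\Lambda=M+o(\omega)$ satisfies Theorem 1(a) and has a propagator bounded polynomially in $\omega$.*

**Method.** We factor a damped wave operator globally, across the glancing set. Stability and causality follow from a flux identity. We then show that the solution is negligible wherever its vertical wavenumber is below a small multiple of $k$, and we propagate this fact along rays at a finer scale.

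Factorization through a Riccati equation is classical [2, 11]. We also use square roots of accretive operators [6], operator classes defined by commutators in the manner of Beals, and Hörmander's positive commutator method. Controlling the derivatives of a damping term by the term itself is an idea from [10].

## 2. Proof of Theorem 1

For a family $X(z,\omega)$ of operators on $L^2(\mathbb R^{n-1})$, let $X^{a,b}$ be its conjugate by the unitary operator that replaces $(x,D_x)$ by $(x+a,D_x+b)$. A *normalized derivative* of $X$ is
$$\langle\omega\rangle^{-\delta|\beta|+(1-\delta)|\beta'|}\,\partial_{z,a}^\beta\partial_{\omega,b}^{\beta'}X^{a,b}.$$
Its norm is independent of $(a,b)$, so we evaluate at $a=b=0$.

Write $X\in\mathcal S^m$ if $X^{a,b}$ is norm-smooth in all parameters and each normalized derivative is $O(\langle\omega\rangle^m)$, uniformly in $z$. Write $X\in\dot{\mathcal S}^m$ if the bound is required only for derivatives of positive order. In this case $X$ may be unbounded, but differences of its values must be bounded.

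We have $\mathcal S^m\mathcal S^{m'}\subset\mathcal S^{m+m'}$ and $\partial_z\dot{\mathcal S}^m\subset\mathcal S^{m+\delta}$. Since $\partial_a$ is a commutator with $D_x$, elements of $\mathcal S^m$ have norm $O(\langle\omega\rangle^{m+|j|})$ on $H^j$, $j\in\mathbb Z$.

**Lemma 4.** *If $F\in C_c^\infty(\mathbb R)$, then $F(A/k^2)\in\mathcal S^0$. Also $M\in\dot{\mathcal S}^\alpha$.*

*Proof.* The normalized derivatives of $A$ of positive order are $O(k^2)$, except for the first $b$-derivatives, which equal $-2\langle\omega\rangle^{1-\delta}D_{x_j}$. From $\|D_xw\|^2\le-\langle Aw,w\rangle+C\langle\omega\rangle^2\|w\|^2$ we get, for any function $F$,
$$\|D_xF(A)\|\le C\sup_\lambda(\langle\omega\rangle+|\lambda|^{1/2})|F(\lambda)|.\tag{3}$$
Hence, for bounded nonreal $\lambda$, each normalized derivative of $k^2(A-k^2\lambda)^{-1}$ is bounded by a power of $|\operatorname{Im}\lambda|^{-1}$. The first claim follows from the Helffer–Sjöstrand formula
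$$F(A/k^2)=\pi^{-1}\int\bar\partial\tilde F(\lambda)\,k^2(A-k^2\lambda)^{-1}\,d^2\lambda,$$
where $\tilde F$ is a compactly supported almost analytic extension of $F$. In particular $\Gamma\in\mathcal S^{2\alpha}$.

Put $W=\Gamma-iA$, so that $M=e^{i\pi/4}W^{1/2}$. As a function of the spectral variable $\lambda$ of $A$, the operator $W$ has nonnegative real part and modulus comparable to $k^2+|\lambda|$. So for $s\ge0$ the resolvent $\mathcal R_s=(W+s)^{-1}$ satisfies, by (3),
$$k^2\|\mathcal R_s\|\le C(1+s/k^2)^{-1},\qquad \langle\omega\rangle^{1-\delta}\|D_x\mathcal R_s\|\le C(1+s/k^2)^{-1/2}.$$
On $H^2$, the root $W^{1/2}$ is the strong limit as $S\to\infty$ of
$$\pi^{-1}\int_0^S s^{-1/2}(1-s\mathcal R_s)\,ds.$$
We bound the derivatives of this integral uniformly in $S$.

A normalized derivative of $\mathcal R_s$ of positive order is a sum of products $\mathcal R_s(W_1\mathcal R_s)\cdots(W_l\mathcal R_s)$ with $l\ge1$. Each $W_i$ is either $O(k^2)$ or a multiple of $\langle\omega\rangle^{1-\delta}D_{x_j}$. With one exception these products are $O(k^{-2}(1+s/k^2)^{-2})$, and their integrals against $s^{1/2}ds$ are $O(k)$. The exception is
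$$\langle\omega\rangle^{1-\delta}\mathcal R_sD_{x_j}\mathcal R_s=\langle\omega\rangle^{1-\delta}\big(D_{x_j}\mathcal R_s^2+\mathcal R_s[D_{x_j},W]\mathcal R_s^2\big).$$
For $\operatorname{Re}w\ge0$ we have $|\int_0^Ss^{1/2}(w+s)^{-2}ds|\le C|w|^{-1/2}$. By (3), the first term therefore contributes $O(\langle\omega\rangle^{2-\delta}/k)=O(k)$. The second contributes $O(\langle\omega\rangle^{3-\delta}k^{-3})=O(k)$.

These bounds pass to the limit, by Arzelà–Ascoli applied to matrix elements. Norm-smoothness then follows from Taylor's formula. ∎

**Construction and (a).** Since $\operatorname{Re}W^{1/2}\ge ck$, the integral
$$\mathsf SY=e^{-i\pi/4}\int_0^\infty e^{-sW^{1/2}}Ye^{-sW^{1/2}}ds$$
converges for bounded $Y$. It solves $M(\mathsf SY)+(\mathsf SY)M=Y$ on $H^1$. By Lemma 4 and Duhamel's formula, a normalized derivative of $e^{-sW^{1/2}}$ of order $l$ is $O((1+ks)^le^{-cks})$. Hence $\mathsf S$ maps $\mathcal S^m$ to $\mathcal S^{m-\alpha}$.

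Set $X_0=M$, and for $j\ge1$ set
$$Y_j=i\partial_zX_{j-1}-\sum_{0<l<j}X_lX_{j-l},\qquad X_j=\mathsf SY_j.$$
By induction, $Y_j\in\mathcal S^{2\alpha-j\kappa}$ and $X_j\in\mathcal S^{\alpha-j\kappa}$. Take a Borel sum $Y=\sum_{j\ge1}\chi(\omega/\omega_j)Y_j$, where $\chi$ vanishes near $0$, equals $1$ near infinity, and $\omega_j\to\infty$ fast enough. The sum is finite for each $\omega$. Define
$$X=\mathsf SY\in\mathcal S^\delta,\qquad\Lambda=M+X.$$
The recursion gives
$$R:=\Lambda^2-i\partial_z\Lambda-M^2=Y+X^2-i\partial_zM-i\partial_zX\in\bigcap_m\mathcal S^m.$$
Since $(D_z+\Lambda)(D_z-\Lambda)=D_z^2-\Lambda^2+i\partial_z\Lambda$, this proves (a).

**Proof of (b).** The operator $iM(0,\omega)$ generates a contraction semigroup commuting with $A(0,\omega)$. The difference $\Lambda(z,\omega)-M(0,\omega)$ is smooth in $z$ and bounded on every $H^j$. The Dyson series therefore defines $E$, and $E$ preserves $H^\infty$. This also proves (b) for bounded $\omega$.

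For large $\omega$, the spectral theorem and $\|X\|=o(k)$ give
$$(\operatorname{Re}+\operatorname{Im})\langle\Lambda w,w\rangle\ge c_0k\|w\|^2,\qquad \operatorname{Re}\langle\Lambda w,w\rangle\le C\omega\|w\|^2.\tag{4}$$
Let $w$ be an $H^\infty$-valued solution on $[z',Z]$, and let $\mathcal F=\operatorname{Re}\langle D_zw,w\rangle$ be its flux. By (a),
$$\mathcal F'=-\operatorname{Im}\langle D_z^2w,w\rangle=-\langle\Gamma w,w\rangle-\operatorname{Im}\langle Rw,w\rangle.\tag{5}$$
Also $\frac12\partial_z\|w\|^2=-\operatorname{Im}\langle\Lambda w,w\rangle$. So (4) and (5) imply
$$\tfrac12\partial_z\|w\|^2+c_0k\|w\|^2\le\mathcal F(z)\le C\omega\|w(z')\|^2+C_Z\sup\|w\|^2 .$$
Integrating,
$$\sup\|w\|^2\le(1+C\omega/k)\|w(z')\|^2+C_Zk^{-1}\sup\|w\|^2.$$
The last term is absorbed for large $\omega$. Since $\omega/k\le\langle\omega\rangle^{\delta/2}$, (b) follows.

**Proof of (c).** Functions of $A$ are symmetric for the bilinear pairing $\int w_1w_2\,dx$. The recursion preserves this symmetry, so $\Lambda$ is symmetric. The function $g=(D_z-\Lambda)U$ solves $(D_z+\Lambda)g=-(i\Gamma+R)U$. Pair this equation with $E(\cdot,z)\phi$ and integrate over $[z,Z]$. By (b),
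$$\|g(z)\|\le C\langle\omega\rangle^{\delta/4}\Big(\|g(Z)\|+\int_0^Z\|(i\Gamma+R)U\|\,dz'\Big).$$
Now use $U(z)-E(z,0)U(0)=i\int_0^zE(z,z')g(z')\,dz'$. ∎

## 3. Preliminary regularity and causality

In Sections 3–5, $f$ and $u$ are as in Theorem 2. Equation (2) is invariant under complex conjugation, so it suffices to treat $\omega\ge0$.

Let $L$ be one self-adjoint operator, or a list of position and momentum operators. For $g(\lambda)=\int\check g(\theta)e^{i\theta\cdot\lambda}d\theta$, put $g(L)=\int\check g(\theta)e^{i\theta\cdot L}d\theta$. In the second case this is the Weyl quantization.

**Lemma 5.** *Let $X(\theta)=e^{i\theta\cdot L}Xe^{-i\theta\cdot L}$. Suppose $X(\theta)-X$ is a smooth family of bounded operators with $\|\partial^\beta X(\theta)\|\le C_\beta K\varkappa^{|\beta|}$ for $\beta\neq0$. Then for $g\in C_c^\infty$ and $N\ge1$,*
$$[g(L),X]=\sum_{0<|\beta|<N}\frac{\partial^\beta X(0)}{\beta!}(D^\beta g)(L)+O\big(K\varkappa^N\||\theta|^N\check g\|_{L^1}\big).$$
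*In one variable it is enough that $g'\in C_c^\infty$.*

*Proof.* Apply Taylor's formula in $[g(L),X]=\int\check g(\theta)(X(\theta)-X)e^{i\theta\cdot L}d\theta$. For the last claim, multiply $g$ by a dilated cutoff and pass to the limit. ∎

**Lemma 6.** *In $z>0$, $\operatorname{WF}(u)$ does not meet $\{\tau=0\}$.*

*Proof.* The Fourier transform $\hat u$ in time satisfies $-\Delta_y\hat u=V\hat u$, where $V=\omega^2\nu^2-q+i\Gamma+R$. The $j$-fold commutators of $V$ with $D_y$ are $O(\langle\omega\rangle^{2+\delta j})$. Choose $C_1\ge1$ so that $\|V\|\le\lambda^2/8$ whenever $\lambda\ge C_1\langle\omega\rangle$.

For such $\lambda$ let $G=\chi(D_y/\lambda)$, with $\chi\in C_c^\infty(\{1/2<|\eta|<4\})$, and let $\psi\in C_c^\infty(0,Z)$. Then
$$\tfrac18\lambda^2\|G\psi\hat u\|\le\|[G,V]\psi\hat u\|+\|G(2\partial_z(\psi'\hat u)-\psi''\hat u)\|.$$
Suppose $\|G\psi\hat u\|\le C\lambda^{-l}\sup_{z\le Z}\|\hat u(z)\|$ for all such $\chi,\psi$. This is true for $l=0$. The displayed inequality and Lemma 5 give the same bound with $l+1-\delta$ in place of $l$. So it holds for all $l$.

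Summing over dyadic $\lambda$ and integrating in $\omega$, we find that the full Fourier transform of $\psi u$ is square integrable against every polynomial weight on $|(\zeta,\xi)|\ge2C_1\langle\tau\rangle$. ∎

**Frequency localization.** Fix $Z$, and fix $\chi_0\in C_c^\infty(1/2,2)$ equal to $1$ near $1$. For small $h>0$ put
$$u_h=\chi_0(h\Omega)u,\qquad f_h=\chi_0(h\Omega)f.$$
Their $L^2_{x,t}$ norms are polynomially bounded in $1/h$, uniformly for $z\le Z$.

Let $\vartheta:\mathbb R\to[1/4,4]$ be smooth, equal to the identity on $[1/2,2]$, and have compactly supported derivative. From now on $\Lambda,\Gamma,R,k$ and $A/k^2$ are evaluated at $\omega=\vartheta(h\Omega)/h$. This does not change their action on $u_h$. By the definition of the classes, each $X\in\dot{\mathcal S}^m$ then satisfies the hypothesis of Lemma 5 with
$$L=(y,t,hD_y,hD_t),\qquad K=h^{-m},\qquad\varkappa=h^{1-\delta}.\tag{6}$$
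The same holds in the variables $(x,t)$ at fixed $z$.

**Lemma 7 (causality).** *Let $\varphi(t)$ be smooth, nonincreasing, equal to $1$ near $-\infty$, and supported in $t<t_0$. Then*
$$I(\varphi):=\sup_{0\le z\le Z}\|\varphi u_h(z)\|^2=O(h^\infty).$$

*Proof.* All bounds below depend on $f$ only through $\|f\|_{\mathcal H^s}$, so we may mollify $f$ in $x$. Note that $\varphi f_h=O(h^\infty)$. Let $\varphi_1$ be another function as in the statement, equal to $1$ near $\operatorname{supp}\varphi$.

Put $\mathcal F_\varphi=\operatorname{Re}\langle\varphi^2D_zu_h,u_h\rangle$. By (4) and (6), $\mathcal F_\varphi(0)\le O(h^\infty)$. As in (5), after an integration by parts in $t$,
$$\mathcal F_\varphi'=\operatorname{Re}\langle\nu^2(\varphi^2)'\Omega u_h,u_h\rangle-\langle\Gamma\varphi u_h,\varphi u_h\rangle-\tfrac12\langle[\varphi,[\varphi,\Gamma]]u_h,u_h\rangle+O(h^\infty).$$
In the first term, $\Omega u_h=h^{-1}\vartheta(h\Omega)u_h$ and $(\varphi^2)'\vartheta\le0$. The sharp Gårding inequality in $t$, applied to $\nu\varphi_1u_h$, bounds this term above by $CI(\varphi_1)+O(h^\infty)$. The second term is nonpositive.

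By Lemma 5 and (6), the double commutator is $O(h^{-2\alpha+2(1-\delta)})=O(h^{-\delta})$. The same lemma gives $(1-\varphi_1)\Gamma\varphi^j=O(h^\infty)$ for $j=1,2$. So we may insert $\varphi_1$ on both sides of the double commutator. Hence
$$\mathcal F_\varphi\le Ch^{-\delta}I(\varphi_1)+O(h^\infty).$$

Lemma 5 also gives $\|[\varphi,\Lambda]u_h\|\le Ch^{-\delta/2}\|\varphi_1u_h\|+O(h^\infty)$. Using (4) as before,
$$\tfrac12\partial_z\|\varphi u_h\|^2+ch^{-\alpha}\|\varphi u_h\|^2\le Ch^{-\delta}I(\varphi_1)+O(h^\infty).$$
Thus $I(\varphi)\le Ch^\kappa I(\varphi_1)+O(h^\infty)$. Iterating proves the lemma. ∎

## 4. Microlocal estimates below the width of the layer

Choose $\sigma$ with $\delta/2<\sigma<\min(\delta,1/3)$, and set
$$\varepsilon=h^\delta,\qquad r=h^\sigma,\qquad\ell=(r\varepsilon^{1/2})^{1/2},\qquad\kappa_1=1-\delta-\sigma>0.$$
Then $\varepsilon\ll r\ll\ell\ll\varepsilon^{1/2}$ and $h/(\varepsilon r)=h^{\kappa_1}$. Covectors are now semiclassical, and $\operatorname{Op}$ is the semiclassical Weyl quantization on $\mathbb R^{n+1}$. Everything below also applies along a sequence $h\to0$.

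Let $K_h$ be subsets of a fixed compact set in phase space. Let $\Psi(K_h)$ consist of the operators $\operatorname{Op}(g)$ with $|\partial^\beta g|\le C_\beta r^{-|\beta|}$ and with $g$ supported within $O(r)$ of $K_h$. We work modulo operators that are $O(h^\infty)$ between all Sobolev spaces. We use the following standard facts [13, Chapter 4].

- These operators are uniformly bounded on $L^2$.
- Compositions expand in powers of $h/r^2$, or of $h/r$ if one symbol has derivatives bounded independently of $h$.
- Elliptic operators have microlocal parametrices.
- If $g\ge0$, then $\operatorname{Op}(g)\ge-Ch/r^2$.

A *majorant* of $\operatorname{Op}(g)$ is an element of $\Psi(K_h)$ whose symbol is real and equals $1$ within distance $r$ of $\operatorname{supp}g$. A *bump* at $\mu$ is $G_\mu=\operatorname{Op}(g((\cdot-\mu)/r))$, with fixed $g\in C_c^\infty$.

Let $w$ be polynomially bounded in some Sobolev space. We call $w$ *negligible on $K_h$* if $\|Gw\|=O(h^\infty)$ for all $G\in\Psi(K_h)$. By a partition of unity with polynomially many terms, this is equivalent to
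$$\sup_{\mu\in K_h}\|G_\mu w\|=O(h^\infty)\quad\text{for every bump profile }g.\tag{7}$$

Put $v=1_{[0,Z]}(z)u_h$, $P_h=h^2P$, and $\Theta=hk\gamma(A/k^2)$. Thus $\Theta$ is self-adjoint and $\Theta^2=h^2\Gamma=O(\varepsilon)$.

**Lemma 8.** *(i) Let $G$ be a bump and $X\in\dot{\mathcal S}^m$. Up to $O(h^N)$ for any given $N$, the commutator $[G,X]$ is a finite sum of terms $O(h^{-m+\kappa_1})G'$, where the $G'$ are bumps at the same point.*

*(ii) If $G\in\Psi(K_h)$ has majorant $G_1$, then $G\Theta^2(1-G_1)=O(h^\infty)$, and*
$$\|[\Theta,G]w\|\le Ch^{\kappa_1/2}\|\Theta w\|+O(h^\infty)\|w\|.\tag{8}$$

*Proof.* Part (i) is Lemma 5 with (6).

For (ii) let $T=A/k^2$. The Weyl symbol of $\varepsilon T$ and all its derivatives are $O(\langle\xi\rangle^2)$, uniformly in $h$. So $\operatorname{ad}_T^jG\in h^{j\kappa_1}\Psi(K_h)$, with no enlargement of the support. Lemma 5 with $L=T$ gives
$$[\gamma(T),G]=\sum_{0<j<N}\frac1{j!}(\operatorname{ad}_T^jG)\gamma^{(j)}(T)+O(h^{N\kappa_1}).$$
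Since $|\gamma^{(j)}|\le C_j(1-\lambda^2)^{-2j}\gamma$ on $(-1,1)$, we have
$$|\gamma^{(j)}|\le h^{-\kappa_1/2}\gamma+O(h^\infty).$$
By the spectral theorem, (8) therefore holds with $\gamma(T)$ in place of $\Theta$.

Now $\Theta=\varepsilon^{1/2}\tilde k\gamma(T)$, where $\tilde k=h^\alpha k$ is a function of $h\Omega$ that is bounded above and below and has bounded derivatives. Since $[\tilde k,G]=O(h/r)$, (8) follows. Finally, the same expansion for $\gamma^2(T)$ and $\tilde k^2G^*$ gives $(1-G_1)\Theta^2G^*=O(h^\infty)$. Take adjoints. ∎

**The source terms.** We have
$$h(D_z-\Lambda)v=F_1,\qquad(P_h-i\Theta^2)v=F_2.$$
Up to polynomially bounded distributions supported on $z=Z$,
$$F_1=-ih\,\delta_{\{z=0\}}f_h,\qquad F_2=-ih^2\big((D_z\delta_{\{z=0\}})f_h+\delta_{\{z=0\}}\Lambda(0)f_h\big)+h^2Rv.$$
Call $K_h$ *source-free* if it stays in a compact subset of $\{z<Z\}$ and one of the following holds:

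- $|z|\ge\ell$ on $K_h$;
- the projection of $K_h$ to $(x,t,\xi,\tau)$ stays in a compact subset of $\{\tau\ne0\}\setminus\operatorname{WF}(f)$.

On a source-free set, $F_1$ and $F_2$ are negligible. In the first case this follows from $\ell\gg r$. In the second, $f_h$ is negligible on a fixed neighbourhood of the projection. So is $\Lambda(0)f_h$, by (7) and Lemma 8(i) in the variables $(x,t)$. Inserting a fixed cutoff in $(x,t,\xi,\tau)$ gives the claim.

**Lemma 9 (ellipticity).** *Let $c_1=c_0/8$, with $c_0$ from (4), and let $\{\mu_h\}$ be source-free. Then $v$ is negligible at $\mu_h$ if either (i) $|p(\mu_h)|/r\to\infty$, or (ii) $\zeta(\mu_h)\le c_1\varepsilon^{1/2}$.*

*Proof.* Suppose $\|Gv\|=O(h^l)$ for all bumps $G$ at $\mu_h$, and hence for all $G\in\Psi(\{\mu_h\})$. This holds for some $l$. We show that it then holds with $l+\kappa_1$.

Let $G$ be a bump. Inserting a majorant gives
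$$\|(P_h-p(\mu_h))Gv\|+\|(hD_z-\zeta(\mu_h))Gv\|\le Cr\|Gv\|+O(h^\infty).$$
In case (i), since $\varepsilon\ll r$, for small $h$ we obtain
$$r\|Gv\|\le\|(P_h-i\Theta^2)Gv\|+O(h^\infty)=\|[P_h-i\Theta^2,G]v\|+O(h^\infty).$$
By Lemma 8(i) and $h/r=\varepsilon h^{\kappa_1}$, the right side is $O(\varepsilon h^{l+\kappa_1})$.

In case (ii), we use (4), $hk\ge\varepsilon^{1/2}/4$ and $r\ll\varepsilon^{1/2}$. They give
$$c\varepsilon^{1/2}\|Gv\|\le\|h(\Lambda-D_z)Gv\|+O(h^\infty)=\|[h(\Lambda-D_z),G]v\|+O(h^\infty).$$
By Lemma 8(i), the right side is $O(\varepsilon^{1/2}h^{l+\kappa_1})$. ∎

Let $\Phi_s=\exp(sH_p)$. Along this flow $\omega$ is constant, $\dot z=2\zeta$, and $\dot t=2\nu^2\omega$.

**Lemma 10 (propagation).** *Let $K_h=\{\Phi_s\mu_h:0\le s\le s_h\}$ be source-free, with $s_h$ bounded and $\omega(\mu_h)\in[1/2,2]$. If $v$ is negligible at $\mu_h$, then it is negligible on $K_h$.*

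*Proof.* Put $\mathcal N(G)=h\|Gv\|^2+\|\Theta Gv\|^2$. Suppose $\mathcal N(G)=O(h^l)$ for all $G\in\Psi(K_h)$, which holds for some $l$. We improve $l$ by $\kappa_2=\min(1-3\sigma,\kappa_1/2)>0$.

Use the coordinates $(s,\mu)\mapsto\Phi_s\mu$, with $\mu$ in the hyperplane $t=t(\mu_h)$. Since $\dot t\ge c>0$, this map and its inverse have uniformly bounded derivatives near $K_h$. For a large constant $C_2$ set
$$g=e^{-s}\chi_1(s/r)\,\chi_2((s-s_h)/r)\,\chi_3((\mu-\mu_h)/r).$$
Here $\chi_1$ increases from $0$ to $1$ on $[-2C_2,-C_2]$, and $\chi_2$ decreases from $1$ to $0$ on $[C_2,2C_2]$. The real function $\chi_3\in C_c^\infty$ equals $1$ on the ball of radius $C_2$. Then
$$H_pg^2\le-2g^2+g_0,$$
where $g_0$ is the term in which $\chi_1$ is differentiated. We have $r\operatorname{Op}(g_0)\in\Psi(\{\mu_h\})$.

Let $G=\operatorname{Op}(g)$, let $G_1$ be a majorant, and put $w=G_1v$. By hypothesis, $\operatorname{Op}(g_0)w=O(h^\infty)$. By Lemma 8(ii), $G(P_h-i\Theta^2)w=O(h^\infty)$. Pairing with $Gw$ and taking imaginary parts gives
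$$\operatorname{Re}\langle\Theta w,\Theta G^2w\rangle=\tfrac i2\langle[P_h,G^2]w,w\rangle+O(h^\infty).$$
The calculus gives $i[P_h,G^2]=h\operatorname{Op}(H_pg^2)+O(h^2r^{-3})$. Apply the sharp Gårding inequality to $r(g_0-2g^2-H_pg^2)$. It shows that the right side above is at most
$$-h\|Gw\|^2+Ch^2r^{-3}\|w\|^2+O(h^\infty).$$
By (8) for $G$ and $G^2$, the left side is at least
$$\|\Theta Gw\|^2-Ch^{\kappa_1/2}\|\Theta w\|^2-O(h^\infty).$$
Therefore $\mathcal N(G)\le Ch^{\kappa_2}\mathcal N(G_1)+O(h^\infty)=O(h^{l+\kappa_2})$.

Given any $G'\in\Psi(K_h)$, choose $C_2$ so large that $g$ is elliptic near the support of its symbol. Then $G'=QG+O(h^\infty)$ with $Q\in\Psi(K_h)$. By (8), $\mathcal N(G')\le C\mathcal N(G)+O(h^\infty)$. This completes the induction. ∎

## 5. Proof of Theorem 2

### 5.1 The upper inclusion

The set $\mathcal W=\overline{\mathcal C}\circ\operatorname{WF}(f)$ is closed. Indeed, the relevant rays start at times $t\ge t_0$, have bounded speed and conserve $\tau$. So their starting covectors stay in a compact set when their endpoints converge.

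Let $\mu^*\in\operatorname{WF}(u)$. By Lemma 6, conjugation and scaling, we may assume $\omega(\mu^*)=1$. Choose $Z>z(\mu^*)$. By the semiclassical characterization of the wave front set [13, §8.4], $v$ is not negligible on any small compact neighbourhood $K$ of $\mu^*$. By (7), there are a bump profile, an integer $N$, a sequence $h\to0$, and points $\mu_h\to\mu\in K$ such that $\|G_{\mu_h}v\|\ge h^N$. We prove that $\mu\in\mathcal W$. Since $K$ is arbitrarily small and $\mathcal W$ is closed, this gives $\mu^*\in\mathcal W$.

Call a bounded sequence of points *singular* if there is no subsequence along which $v$ is negligible at those points. The sequence $\mu_h$ is singular. For small $h$ we have three facts.

1. A singular sequence satisfies $t\ge t_0-1$, by Lemma 7. It satisfies $z>-\ell$, because $v=0$ for $z<0$.
2. A source-free singular sequence satisfies $|p|=O(r)$ and $\zeta>c_1\varepsilon^{1/2}$, by Lemma 9.
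3. If flow segments as in Lemma 10 end at a singular sequence, then their initial points form a singular sequence.

*The backward trajectory reaches depth $\ell$.* Choose $S$ with $t(\Phi_{-S}\mu_h)<t_0-2$. Let $s_h$ be the largest $s\le S$ such that
$$z\ge\ell\quad\text{and}\quad\zeta\ge c_1\varepsilon^{1/2}\qquad\text{on }\{\Phi_{-s'}\mu_h:0\le s'\le s\}.\tag{9}$$
It exists by fact 2. On this segment $\ell\le z\le z(\mu_h)$, so the segment is source-free. By fact 3, $\tilde\mu_h=\Phi_{-s_h}\mu_h$ is singular. Facts 1 and 2 give $s_h<S$ and $\zeta(\tilde\mu_h)>c_1\varepsilon^{1/2}$. Maximality of $s_h$ now forces $z(\tilde\mu_h)=\ell$. Pass to a subsequence along which the projection of $\tilde\mu_h$ to $(x,t,\xi,\tau)$ converges, and call the limit $\mu'$.

*The limit $\mu'$ lies in $\operatorname{WF}(f)$.* Suppose it does not. Continue backward from $\tilde\mu_h$ as long as $\zeta\ge c_1\varepsilon^{1/2}$, but for a parameter length of at most $\ell/(c_1\varepsilon^{1/2})$. This length tends to zero, so the added segments are source-free. Their earliest points are singular by fact 3. By fact 2, the inequality for $\zeta$ is strict there, so the full length is attained. Since $\dot z=2\zeta$, these points have $z\le\ell-2\ell=-\ell$. This contradicts fact 1.

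*The pair $(\mu,\mu')$ lies in $\overline{\mathcal C}$.* We have $p(\tilde\mu_h)=O(r)$. Move $\tilde\mu_h$ to $z=0$ and change $\omega$ by $O(\ell)$ to obtain a point $\mu_h^0$ with $p(\mu_h^0)=0$. For $0\le s\le s_h$, the point $\Phi_s\mu_h^0$ stays within $O(\ell)$ of $\Phi_s\tilde\mu_h$. By (9), along this ray
$$\zeta\ge c_1\varepsilon^{1/2}-C\ell>0.$$
Its endpoints therefore define a pair in $\mathcal C$, and these pairs converge to $(\mu,\mu')$.

Thus $\mu\in\mathcal W$, and the upper inclusion is proved. In particular, $u$ has no singularities with $dz/dt<0$.

### 5.2 The equation away from glancing

Let $I\subset[0,\infty)$ be a compact interval. Let $G$ be a classical pseudodifferential operator of order $0$ in $(x,t)$ with compactly supported kernel. Assume that $|\xi|<\nu(z,x)|\tau|$ on its microsupport for all $z\in I$. We claim that
$$GPu\in C^\infty(I\times\mathbb R^n).\tag{10}$$

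At positive frequencies $Pu=(i\Gamma+R)u$, and negative frequencies are treated by conjugation. The operator $\Lambda$ maps $H^j$ to $H^{j-1}$ with norm polynomial in $\omega$. Differentiating (2) therefore gives $\partial_z^ju\in C(I;H_t^{-C_j}H_x^{-j})$ for some $C_j$. Thus $\partial_z^j(Ru)\in C(I;H_t^\infty H_x^{-j})$. Since $|\xi|\le C|\tau|$ on the microsupport of $G$, the term $GRu$ is smooth.

The operator $A$ is elliptic on that microsupport. So for each $N$ we have $G=G_N(z)A^N$ modulo a smooth family of smoothing operators, with $G_N$ of order $-2N$. By Lemma 4, $A^N\Gamma\in\mathcal S^{(2-\delta)(N+1)}$. Hence
$$\partial_z^j(G\Gamma u)\in C(I;H^{\delta N-C_j'}(\mathbb R^n)),$$
with $C'_j$ independent of $N$. Letting $N\to\infty$ proves (10).

In particular, in $z>0$ the set $\operatorname{WF}(Pu)$ contains no characteristic point with $\zeta\ne0$.

### 5.3 The lower inclusion and part (b)

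We use two classical theorems. The first is Hörmander's propagation theorem: $\operatorname{WF}(w)\setminus\operatorname{WF}(Pw)$ is characteristic, and it is invariant along ray segments that avoid $\operatorname{WF}(Pw)$. The second is the theorem on transversal reflection ([11]; see also [5, §24.2]).

> Let $w\in C^\infty([0,z_1];\mathcal D'(\mathbb R^n))$, and let $\mu'$ satisfy $|\xi|<\nu(0,x)|\tau|$. Suppose $GPw$ is smooth up to $z=0$ for some tangential operator $G$ elliptic at $\mu'$. Let $\gamma_\pm$ be short pieces, in $z>0$, of the two rays through the characteristic points over $\mu'$, labelled so that $\pm dz/dt>0$. Then any two of the following imply the third: $\gamma_+\cap\operatorname{WF}(w)=\emptyset$; $\gamma_-\cap\operatorname{WF}(w)=\emptyset$; $\mu'\notin\operatorname{WF}(w|_{z=0})$.

Let $(\mu,\mu')\in\mathcal C$. By (10), the reflection theorem applies to $u$ at $\mu'$, and the propagation theorem applies along the connecting segment. By §5.1, $u$ is regular on $\gamma_-$. Hence $\mu\in\operatorname{WF}(u)$ if and only if $\mu'\in\operatorname{WF}(f)$. This completes (a).

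For (b), suppose also that $t(\mu)<t_1$, and put $w=u-U$. Its trace is smooth at $\mu'$. Both $u$ and $U$ are regular on $\gamma_-$. So $w$ is regular on $\gamma_+$, and therefore at $\mu$. This proves $u\equiv U$ on $J$. The inclusion $\operatorname{WF}(u)\subset\overline J$ follows from (a).

Finally, let $\mu\in\operatorname{WF}(u)$ with $t(\mu)<t_1$. By (a), a ray in $z\ge0$ joins $\mu$ to a point $\mu^0$ over some $\mu'\in\operatorname{WF}(U|_{z=0})$, with $dz/dt\ge0$ at $\mu^0$. By the restriction theorem for wave front sets, some point over $\mu'$ belongs to $\operatorname{WF}(U)$. That point is characteristic, and by hypothesis it has $dz/dt\ge0$. The only such point is $\mu^0$. The propagation theorem now gives $\mu\in\operatorname{WF}(U)$. ∎

**Remark 11.** Suppose $f\in\mathcal H^s$ does not vanish in the far past. Let $\mathcal T$ be the set of characteristic points whose entire backward ray satisfies $z\ge0$ and $dz/dt\ge0$. Then $\operatorname{WF}(u)\subset\mathcal W\cup\mathcal T$.

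Indeed, this union is closed. If $\mu\notin\mathcal T$ in §5.1, choose $S$ so that $z<0$ or $\zeta<0$ at $\Phi_{-S}\mu$. This gives $s_h<S$ without Lemma 7, and the rest of the argument is unchanged. Consequently the lower inclusion in (a) and the equality $u\equiv U$ on $J$ remain valid. The other conclusions hold outside $\mathcal T$.

## 6. Proof of Theorem 3

Take $\rho=1$, and $\nu^2=2-gz$ on $[0,Z]$ with $Z=3/(2g)$. The constant $g>1$ will be chosen large. After Fourier transformation in $x$, the operator $A$ is multiplication by
$$a=\omega^2(2-gz)-|\xi|^2.$$

Suppose $\Lambda$ exists. Solve its one-way equation with data of norm $1$ whose Fourier transform is supported in $\big||\xi|-\omega\big|\le1$. Let $w$ be the projection of the solution onto these values of $\xi$. This projection commutes with $A$ and $\Gamma$. So $w$ is polynomially bounded in $\omega$, and in $L^2$
$$w''+(A+i\Gamma)w=O(\omega^{-\infty}),\qquad D_zw(0)=\omega w(0)+o(\omega).$$

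For large $\omega$, on $[5/(4g),Z]$ we have $a\le-\omega^2/5$ and $\Gamma=0$. Iterating the interior elliptic estimate gives $w,w'=O(\omega^{-\infty})$ at the midpoint $z_1$ of this interval. The flux identity (5) then yields
$$\int_0^{z_1}\langle\Gamma w,w\rangle\,dz=(1+o(1))\,\omega.\tag{11}$$

We show that the layer cannot absorb this much. Put
$$L=(g\omega^2)^{1/3},\qquad s=-a/L^2,\qquad d=k^2/L^2.$$
Since $\delta\ge2/3$, we have $\limsup_{\omega\to\infty}d\le g^{-2/3}<1$. Also $ds/dz=L$. For each $\xi$, the unitary Fourier transform $\hat w$ satisfies
$$\hat w_{ss}-s\hat w+iL^{-2}\Gamma\hat w=e,\qquad0\le L^{-2}\Gamma\le d\,1_{\{|s|\le d\}},$$
where $e=O(\omega^{-\infty})$ in $L^2(ds\,d\xi)$. The surface $z=0$ corresponds to $s_0=-(1+o(1))\omega^2/L^2$.

On $[s_0,-1]$ this is the inhomogeneous Airy equation. There the Airy functions are $O(|s|^{-1/4})$ and their derivatives are $O(|s|^{1/4})$. Use variation of constants on $[s_0,-1]$ and Gronwall's inequality on $[-1,1]$. For large $\omega$ this gives
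$$\int\sup_{|s|\le1}|\hat w|^2\,d\xi\le C\frac\omega L\big(\|w(0)\|^2+\omega^{-2}\|w'(0)\|^2\big)+O(\omega^{-\infty})\le C_3\frac\omega L,$$
with $C_3$ independent of $g$. For each $\xi$ the layer has thickness $2d/L$ in $z$, and $\Gamma\le k^2$. Therefore
$$\int_0^{z_1}\langle\Gamma w,w\rangle\,dz\le k^2\cdot\frac{2d}L\cdot C_3\frac\omega L=2C_3d^2\omega.$$
If $2C_3g^{-4/3}<1$, this contradicts (11). ∎
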